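\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newenvironment{ilist}{\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}}{\end{enumerate}}

\def\P{{\mathbb P}}
\def\fF{{\mathbb F}}
\def\E{{\mathscr E}}
\def\L{{\mathscr L}}
\def\N{{\mathscr N}}
\def\O{{\mathscr O}}
\def\R{{\mathscr R}}
\def\V{{\mathscr V}}
\def\W{{\mathscr W}}
\def\m{{\mathfrak m}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\def\Der{\operatorname{Der}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Kum{\operatorname{Kum}}
\def\Fr{\operatorname{Fr}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
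\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{{F}robenius-Periodic Bundles and Inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Frobenius-unstable bundle of small rank on a curve with many
moduli can only be defined over a very inseparable extension of the field of
moduli. For the generic curve of genus $g$ in any characteristic $p$, and
ranks less than $2\sqrt{g}$, we deduce that strong semistability is open in
one-parameter families, that strongly semistable reduction holds after a
Frobenius pullback, and that Frobenius-periodic families have finite
monodromy. We then pass to finite fields in genus $2$. For every odd $p$, we
prove the $\ell=p$ analogue of de Jong's conjecture in rank $2$ for all curves
in a dense open subset of the moduli space.
\end{abstract}
\maketitle

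\section{Introduction}

Osserman's count of Frobenius-unstable bundles on curves of genus $2$ in
\cite{os1} is the input for his study of the generalized Verschiebung in
\cite{os2}. One motivation for that study is the following question, which
goes back to de Jong.

\begin{ques}\label{ques} Let $C_0$ be a smooth, proper curve over a finite
field of characteristic $p$. Can a non-constant family of semistable bundles on
$C_0$ be fixed by a power of Frobenius? Can a representation of $\pi_1(C_0)$
over a local field of the same characteristic $p$ have infinite image on the
geometric fundamental group?
\end{ques}

Such families do exist on special curves, and we are interested in what
happens on a general one. We proceed in two stages. We first treat curves of
any genus with enough transcendental moduli, by studying the fields over which
Frobenius-unstable bundles are defined. We then combine this with the geometry
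of the Verschiebung to treat curves of genus $2$ over finite fields.

Over finite fields, our result is:

\begin{thm}\label{main-finite} Let $p$ be an odd prime. There is a dense open
subset $U$ of the moduli space of curves of genus $2$ over $\fF_p$ such that
the following hold for every power $q$ of $p$ and every curve $C_0$ over
$\fF_q$ with moduli in $U$. Write $C=C_0\otimes\bar{\fF}_q$.
\begin{ilist}
\item Only finitely many S-equivalence classes of semistable bundles of rank
$2$ and trivial determinant on $C$ are fixed by pullback under the $q$-power
Frobenius of $C_0$.
\item If $\fF$ is a finite field of characteristic $p$, every continuous
representation $\pi_1(C_0)\rightarrow\GL_2(\fF((t)))$ has finite image on
$\pi_1(C)$.
\item Up to isomorphism, there are only finitely many continuous
representations $\pi_1(C_0)\rightarrow\SL_2(\bar{\fF}_p)$ which are irreducible
on $\pi_1(C)$.
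\end{ilist}
\end{thm}

For the result in arbitrary genus, we say that a curve {\bf has $m$ moduli} if
its image in the moduli space of curves has residue field of transcendence
degree $m$ over $\fF_p$. We write $F$ for the absolute Frobenius morphism. A
bundle $\E$ is {\bf strongly semistable} if every $F^{n*}\E$ is semistable. To
a bundle of rank $r\geq2$ we attach the integer
\begin{equation}\label{def-e}
e=\begin{cases}0&\text{if $r=2$ and the degree is even,}\\
\lfloor r^2/4\rfloor&\text{otherwise.}\end{cases}
\end{equation}
Finally, for a family $\E$ of bundles on $C$, we denote by $\E^{[n]}$ its
$n$th Frobenius pullback in the direction of $C$ (see Notation \ref{notn}).

\begin{thm}\label{main-generic} Let $C$ be a smooth, proper curve of genus
$g\geq2$ with $m$ moduli, over an algebraically closed field $k$ of any
characteristic $p>0$. Let $\E$ be a family of bundles of rank $r\geq 2$ and
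fixed degree on $C$, parametrized by a $k$-scheme $T$ of finite type with
\begin{equation}\label{hyp}\dim T<m-2g+4-e.\end{equation}
\begin{ilist}
\item There is an $n$ such that for all $z\in T$, the Harder--Narasimhan
quotients of $F^{n*}\E_z$ are strongly semistable. In particular, the strongly
semistable locus is open in $T$.
\item Suppose $T$ is a smooth curve and the generic fiber of $\E$ is strongly
semistable. Then for all large $n$, the family $\E^{[n]}$ can be modified along
finitely many fibers so that every fiber is strongly semistable.
\item Suppose $\E$ is a periodic family over a curve, in the sense of
Definition \ref{def-periodic}. Then its general fibers are S-equivalent to one
another, and its monodromy is finite.
\end{ilist}
\end{thm}

For a generic curve we have $m=3g-3$, and \eqref{hyp} reads $\dim T\leq g-e$.
It therefore holds for all one-parameter families with $r^2<4g$, and for all
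families of dimension at most $g$ in rank $2$ and even degree.

De Jong \cite{dj} conjectured the finiteness in Theorem \ref{main-finite} (ii),
in all ranks, for coefficients of characteristic $\ell\neq p$, and Gaitsgory
\cite{ga} proved it for $\ell$ odd. For $\ell=p$, Laszlo \cite{las} found a
counterexample of genus $2$ and rank $2$ in characteristic $2$; see also
\cite{e-l} and \cite{ya}. The modular curves of \cite{lrs} give counterexamples
in every characteristic. Luo and Xu \cite{l-x} recently used these curves to
disprove the equal characteristic case of a finiteness conjecture of Moon and
Taguchi \cite{m-t}, and proved it for unramified representations which lift to
characteristic $0$. Theorem \ref{main-finite} (iii) is a statement of this kind
with no lifting hypothesis. As for Theorem \ref{main-generic}, part (i) for a
single bundle on an arbitrary curve is Langer's theorem \cite[Thm.~2.7]{lan}.
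Monsky's examples \cite{mon}, in which the curve varies, show that strong
semistability is not open in general; see \cite[\S4]{b-k}.

The idea behind Section \ref{s-insep} comes from the work of Biswas, Heu and
Hurtubise \cite{bhh} and of Landesman and Litt \cite{l-l} in characteristic
$0$: a Harder--Narasimhan filtration can survive an isomonodromic deformation in
only a limited number of directions. Our Lemma \ref{estimate} is a version of
the cohomological estimate of \cite{l-l}. The additional point in
characteristic $p$ is that every Frobenius pullback is isomonodromic, while
repeated pullback makes any field of definition separable. In genus $2$ we rely
on the description of the Verschiebung in \cite{os2}, which rests on the count
of Mochizuki \cite{mo} and Osserman \cite{os1}; see also \cite{l-p}. The
passage from representations to curves fixed by the Verschiebung is due to de
Jong, as recorded in \cite{os2}. The use of Siu's inequality to bound the growth
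of heights is borrowed from algebraic dynamics; see \cite{m-w} and \cite{xie}.

Theorem \ref{main-finite} does not follow from Theorem \ref{main-generic} by
spreading out. There is no a priori bound on the period or degree of a periodic
family, and countably many proper subvarieties can exhaust the
$\bar{\fF}_p$-points of the moduli space. We get around this by using that the
Verschiebung has degree greater than $p^2$. That step is special to genus $2$,
rank $2$ and odd $p$, and we do not obtain a result over finite fields in the
remaining cases. Nor do we describe $U$ explicitly.

Section \ref{s-insep} relates Frobenius-instability to the Kodaira--Spencer map
of the curve. Parts (i) and (ii) of Theorem \ref{main-generic} are proved in
Section \ref{s-families}, and part (iii) in Section \ref{s-periodic}. In Section
\ref{s-versch} we study the fibers and the iterates of the Verschiebung for a
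generic curve of genus $2$, and in Section \ref{s-finite} we prove Theorem
\ref{main-finite}.

\section{From {F}robenius-instability to Inseparability}\label{s-insep}

In this section we work over fields which need not be perfect. We use
throughout that Harder--Narasimhan filtrations commute with arbitrary field
extensions \cite[Thm.~1.3.7]{h-l}. Since $F$ commutes with every morphism,
strong semistability is also insensitive to field extension.

\begin{sit}\label{sit-field} $C$ is a smooth, proper, geometrically connected
curve of genus $g\geq2$ over a field $L$ finitely generated over $\fF_p$, and
$\omega=\Omega^1_{C/L}$.
\end{sit}

We write $\Omega^1_L$ and $\Omega^1_C$ for differentials over $\fF_p$. The class
of the extension
\begin{equation}\label{ks}
0\rightarrow\Omega^1_L\otimes\O_C\rightarrow\Omega^1_C\rightarrow\omega
\rightarrow0
\end{equation}
is the {\bf Kodaira--Spencer map}
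$\kappa_{C/L}:\Der(L)\rightarrow H^1(C,\omega^{-1})$. We will bound its rank by
means of the following estimate.

\begin{lem}\label{estimate} Let $\N$ be a bundle of rank $s$ on $C$ with
$\mu_{\min}(\N)>0$, and let $\N\rightarrow\omega$ be a non-zero map. Then the
kernel of $H^1(C,\omega^{-1})\rightarrow H^1(C,\N^\vee)$ has dimension at most
$2g-4+s$. If $s=1$, its dimension is $2g-2-\deg\N$.
\end{lem}

\begin{proof} We may extend scalars to $\bar{L}$. Every non-zero subsheaf of
$\N^\vee$ has negative degree, so $H^0(C,\N^\vee)=0$ and the kernel is
$H^0(C,\N^\vee/\omega^{-1})$. Let $-d$ be the degree of the saturation of
$\omega^{-1}$ in $\N^\vee$, and let $\R$ be the quotient by this saturation. The
torsion of $\N^\vee/\omega^{-1}$ has length $2g-2-d$, which settles the case
$s=1$.

In general, every subsheaf of $\R$ has degree at most $d-1$. Let $\R'$ be the
subsheaf generated by the global sections. It contains a trivial bundle of the
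same rank, with torsion quotient, so
$$h^0(\R)=h^0(\R')\leq\rk\R'+\deg\R'\leq(s-1)+(d-1).$$
Adding $2g-2-d$ gives the bound.
\end{proof}

\begin{prop}\label{insep} In Situation \ref{sit-field}, suppose that $C$ carries
a bundle $\E$ which is semistable but not strongly semistable. Then, with $e$ as
in \eqref{def-e},
$$\rk\kappa_{C/L}\leq2g-4+e.$$
\end{prop}

\begin{proof} Call a proper non-zero sub-bundle $\W$ of a bundle $\V$
{\bf positive} if $\cHom(\V/\W,\W)$ has $\mu_{\min}>0$. This implies
$\mu_{\min}(\W)>\mu_{\max}(\V/\W)$, so a positive sub-bundle is a term of the
Harder--Narasimhan filtration.

For large $j$, the bundle $F^{j*}\E$ is unstable, and its Harder--Narasimhan
quotients are strongly semistable \cite[Thm.~2.7]{lan}. Tensor products of
strongly semistable bundles are semistable \cite[Thm.~3.23]{r-r}, so the maximal
destabilizing sub-bundle is then positive. Now let $j$ be minimal such that
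$\V=F^{j*}\E$ has a positive sub-bundle $\W$, and set $\N=\cHom(\V/\W,\W)$.
Since $\E$ is semistable, $j\geq1$.

As a pullback under absolute Frobenius, $\V$ has a canonical connection
$$\nabla:\V\rightarrow\V\otimes\Omega^1_C,$$
for which the pulled-back sections are horizontal. The second fundamental form
of $\W$ is a linear map $\tilde{\theta}:\N\rightarrow\Omega^1_C$. Let
$\theta:\N\rightarrow\omega$ be its composition with the projection in
\eqref{ks}.

We claim $\theta\neq0$. Otherwise, by Cartier descent \cite[Thm.~5.1]{ka1}, $\W$
is the pullback under the relative Frobenius of a sub-bundle $\W'$ of the base
change of $F^{(j-1)*}\E$ to $C^{(p)}$. This sub-bundle is positive because its
pullback is. It is thus a term of the Harder--Narasimhan filtration, and so
descends along the field extension $F:L\rightarrow L$ to a positive sub-bundle
of $F^{(j-1)*}\E$. This contradicts the choice of $j$.

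The lift $\tilde{\theta}$ splits the pullback of \eqref{ks} under $\theta$.
Hence the image of $\kappa_{C/L}$ lies in the kernel of
$H^1(C,\omega^{-1})\rightarrow H^1(C,\N^\vee)$. If $\E$ has rank $r$, then
$\rk\N\leq\lfloor r^2/4\rfloor$. If $r=2$ and $\deg\E$ is even, then $\N$ is a
line bundle of positive even degree. In both cases Lemma \ref{estimate} gives
the result.
\end{proof}

For instance, in genus $2$ a Frobenius-unstable bundle of rank $2$ and degree $0$
can be defined over $L$ only if $\kappa_{C/L}=0$. This is consistent with
\cite{os1}, where the bundles live on $C^{(p)}$.

\section{Strong Semistability in Families}\label{s-families}

We now return to the curve $C$ over $k$ of Theorem \ref{main-generic}. Lift its
moduli point to a scheme \'etale over the moduli stack of curves over $\fF_p$,
and let $K$ be the residue field of the resulting point. Derivations of $K$
inject into the tangent space at that point, so we are in the following
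situation.

\begin{sit}\label{sit-moduli} $C$ has a model $C_K$ over a finitely generated
subfield $K\subset k$, with $\dim\Der(K)=m$ and $\kappa_{C_K/K}$ injective.
\end{sit}

\begin{prop}\label{separable} Let $L$ be a finitely generated separable
extension of $K$, and $T$ a smooth $L$-scheme of finite type. Let $\E$ be a
bundle on $C_K\times_KT$ satisfying \eqref{hyp}. Then for every $z\in T$, the
Harder--Narasimhan quotients of $\E_z$ are strongly semistable.
\end{prop}

\begin{proof} Let $L'$ be the residue field of $z$. Because $L/K$ is separable
and $T/L$ is smooth, the map
$\Omega^1_K\otimes L'\rightarrow\Omega^1_T\otimes L'$ is injective. We also have
an exact sequence
$$\m_z/\m_z^2\rightarrow\Omega^1_T\otimes L'\rightarrow\Omega^1_{L'}
\rightarrow0,$$
whose first term has dimension at most $\dim T$. It follows that
$\Omega^1_K\otimes L'\rightarrow\Omega^1_{L'}$ has rank at least $m-\dim T$. The
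Kodaira--Spencer map of $C_{L'}$ is the dual of this map followed by
$\kappa_{C_K/K}\otimes L'$, so
$$\rk\kappa_{C_{L'}/L'}\geq m-\dim T>2g-4+e.$$
The Harder--Narasimhan quotients of $\E_z$ are semistable bundles defined over
$L'$. Each is either a line bundle, or has invariant \eqref{def-e} at most $e$.
By Proposition \ref{insep} they are strongly semistable.
\end{proof}

To apply this to an arbitrary family, we pull back by Frobenius in the direction
of $C$ only.

\begin{notn}\label{notn} For a $k$-scheme $T$, let $T^{(p^n)}$ be its base change
under the $n$th power of the Frobenius of $k$. The projection
$T^{(p^n)}\rightarrow T$ and the morphism $F^n:C\rightarrow C$ lie over the same
automorphism of $k$, so they define a morphism
$C\times_kT^{(p^n)}\rightarrow C\times_kT$. We write $\E^{[n]}$ for the pullback
of a bundle $\E$ under this morphism.
\end{notn}

The pullback of $\E^{[n]}$ under the relative Frobenius $T\rightarrow T^{(p^n)}$
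is $F^{n*}\E$. Thus, up to field extension, the fibers of $\E^{[n]}$ are the
bundles $F^{n*}\E_z$.

\begin{lem}\label{descend} Let $T$ be smooth and of finite type over $k$, and
$\E$ a bundle on $C\times T$. For all large $n$, the pair
$(T^{(p^n)},\E^{[n]})$ is defined over a finitely generated separable extension
of $K$ inside $k$, the model of the curve being $C_K$.
\end{lem}

\begin{proof} Choose a model $(T_L,\E_L)$ over a finitely generated extension $L$
of $K$ inside $k$, and set $L_n=K\cdot L^{p^n}$. Let $T_n$ be the base change of
$T_L$ under the map $L\rightarrow L_n$, $a\mapsto a^{p^n}$. The morphism
$$F^n\times\mathrm{pr}:C_K\times_KT_n\rightarrow C_K\times_KT_L$$
is a model of the morphism of Notation \ref{notn}, so
$(T^{(p^n)},\E^{[n]})$ is defined over $L_n$.

Choose a transcendence basis $u$ of $L/K$, and let $L_s$ be the separable closure
of $K(u)$ in $L$. Then $L_s/K$ is separable, and $L^{p^n}\subset L_s$ for large
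$n$. For such $n$, the subextension $L_n/K$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-generic}, (i) and (ii)] The conclusion
of (i) is preserved when $n$ is increased, so after stratifying $T$ we may assume
that it is smooth. For $n$ as in Lemma \ref{descend}, we apply Proposition
\ref{separable} to the model of $\E^{[n]}$. This gives the first assertion. The
strongly semistable locus is then the locus where $F^{n*}\E_z$ is semistable,
which is open.

For (ii), take the same model, over a smooth curve $T_n$ over $L_n$. Its generic
fiber is semistable, so only finitely many fibers are unstable. By Langton's
theorem (\cite{lgt}, \cite[Thm.~2.B.1]{h-l}), finitely many elementary
modifications make every fiber semistable. These modifications are made along
Harder--Narasimhan filtrations, which are defined over the residue fields, so
they require no extension of the base. The modified family is therefore still a
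bundle on $C_K\times_KT_n$, and by Proposition \ref{separable} its fibers are
strongly semistable.
\end{proof}

\section{Periodic Families and Monodromy}\label{s-periodic}

Let $q=p^f$, and let $C$ be a smooth, proper curve over $k\supset\fF_q$. Recall
from \cite[Prop.~4.1.1]{ka2} that tensoring with the structure sheaf gives an
equivalence between \'etale local systems of $\fF_q$-vector spaces and vector
bundles $\V$ with an isomorphism $F^{f*}\V\cong\V$. Given a continuous
representation
$$\rho:\pi_1(C)\rightarrow\GL_r(\fF_q[[t]]),$$
we apply this to each $\rho/t^n$ and algebraize, to obtain a bundle $\E_\rho$ on
$C\times\Spec k[[t]]$. Its closed fiber is trivialized by a finite \'etale cover,
so both of its fibers are semistable of degree $0$.

\begin{defn}\label{def-periodic} Let $T_0$ be a smooth, geometrically connected
curve over $\fF_q$, not necessarily proper, and let $T=T_0\otimes k$. A
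{\bf periodic family} is a bundle $\E$ on $C\times_kT=C\times_{\fF_q}T_0$,
together with an isomorphism $(F^f\times1_{T_0})^*\E\cong\E$. Completing at a
point of $T_0(\fF_q)$, we obtain a representation $\rho$ as above with $\E_\rho$
the restriction of $\E$. We say $\E$ has {\bf finite monodromy} if every such
$\rho$ has finite image, even after enlarging $\fF_q$.
\end{defn}

\begin{lem}\label{finite-image} If the geometric generic fiber of $\E_\rho$ is
S-equivalent to the base change of the closed fiber, then $\rho$ has finite
image.
\end{lem}

\begin{proof} Replace $C$ by the finite \'etale cover which trivializes $\rho/t$.
The Jordan--H\"older factors of the closed fiber pull back to degree $0$
subquotients of a trivial bundle, and hence become trivial. Thus the geometric
generic fiber is now unipotent, that is, an iterated extension of trivial
bundles. We show by induction on the rank that this forces $\rho$ to be
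unipotent.

Write $\pi=\pi_1(C)$. By flat base change $H^0(\E_\rho)\neq0$, and by the theorem
on formal functions
$$H^0(\E_\rho)=\varprojlim_n\,\bigl((\rho/t^n)^\pi\otimes_{\fF_q}k\bigr).$$
If $\rho^\pi$ were zero, the system of finite groups $(\rho/t^n)^\pi$ would be
pro-zero, and the right side would vanish. So $\rho^\pi$ is a non-zero saturated
submodule. The bundle attached to $\rho/\rho^\pi$ is generically a degree $0$
quotient of a unipotent bundle. It is therefore generically unipotent, and the
induction applies.

The image of $\rho$ is now nilpotent and of finite exponent. It is topologically
finitely generated because $C$ is proper, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-generic}, (iii)] Under the
identification $T^{(q)}=T$, periodicity says that $\E^{[f]}\cong\E$. In
particular the fibers have degree $0$. If $\eta$ is the generic point of $T$, the
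numbers $\mu_n=\mu_{\max}(F^{n*}\E_\eta)$ form a periodic sequence with
$\mu_{n+1}\geq p\mu_n\geq0$. So they vanish, and $\E_\eta$ is strongly
semistable.

Extend $\E$ over the smooth compactification $Y$ of $T$, and apply (ii) with $n$
divisible by $f$. We obtain a bundle $\E'$ on $C\times Y$ with generic fiber
$\E_\eta$, all of whose fibers are strongly semistable. Then $\E'$ and
$(\E')^{[f]}$ are two families of semistable bundles with the same generic fiber.
They define the same morphism $\gamma$ from $Y$ to the moduli space of semistable
bundles of rank $r$ and degree $0$.

A power of the inverse determinant of cohomology descends to an ample line bundle
$\Theta$ on this moduli space \cite{fa}. By Grothendieck--Riemann--Roch,
$\deg\gamma^*\Theta$ is a fixed positive multiple of $-\ch_2$ of any family
inducing $\gamma$. On the other hand $\ch_2((\E')^{[f]})=q\ch_2(\E')$, because the
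morphism of Notation \ref{notn} has degree $q$. Hence $\deg\gamma^*\Theta=0$, and
$\gamma$ is constant.

For any $\rho$ as in Definition \ref{def-periodic}, the classifying map of
$\E_\rho$ agrees generically with $\gamma$, so it too is constant. We conclude by
Lemma \ref{finite-image}.
\end{proof}

In rank $2$, part (iii) applies as soon as $m\geq2g-2$. For $p$ odd, this is
optimal up to a constant depending on $p$. Indeed, fix a curve of genus $g_0$
carrying a non-constant periodic family of rank $2$. Its double covers of genus
$g$ carry one as well, and they depend on $2g+2-4g_0$ moduli.

\section{On the Verschiebung in Genus $2$}\label{s-versch}

\begin{sit}\label{sit-two} We have $p>2$, and $C$ is a curve of genus $2$ over an
algebraically closed field $k$. We denote by $M$ the moduli space of semistable
bundles of rank $2$ and trivial determinant on $C$, and by
$V:M^{(p)}\dashrightarrow M$ the Verschiebung, given by pullback under the
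relative Frobenius $F_{C/k}$.
\end{sit}

We recall the following from \cite{n-r} and \cite[\S2]{os2}. Sending $\E$ to the
determinantal divisor $\{\L\in\Pic^1(C):H^0(\E\otimes\L)\neq0\}$ identifies $M$
with the linear system $|2\Theta|\cong\P^3$. For fixed $\L$, the same
determinantal condition therefore cuts out a plane $\Pi_\L\subset M$. The strictly
semistable bundles form a quartic surface $\Kum\subset M$. They are extensions of
line bundles of degree $0$, and hence strongly semistable. The map $V$ is given by
forms of degree $p$, whose common zeroes are the Frobenius-unstable bundles.

For a general curve we have the following more precise statement
\cite[Thms.~1.2, 1.3 and \S4]{os2}.

\begin{thm}[Osserman]\label{osserman} Suppose $C$ is general. Then $V$ has degree
$(p^3+2p)/3$, and extends to a morphism $\tilde{V}$ on the blowup of $M^{(p)}$ at
its finitely many undefined points. If $\E$ is such a point, there is a theta
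characteristic $\L$ and a non-split sequence
$$0\rightarrow\L\rightarrow F_{C/k}^*\E\rightarrow\L^{-1}\rightarrow0.$$
The composition
$$\xi:H^1(C^{(p)},\cEnd^0(\E))\rightarrow H^1(C,\cEnd^0(F_{C/k}^*\E))
\rightarrow H^1(C,\L^{-2})$$
is an isomorphism. The morphism $\tilde{V}$ maps the exceptional divisor over $\E$
bijectively onto $\Pi_\L$, sending the direction of $v$ to the extension of $\L$
by $\L^{-1}$ with class $\xi(v)$.
\end{thm}

We first locate the curves contracted by $\tilde{V}$.

\begin{lem}\label{finite-stable} If $C$ is general, $\tilde{V}$ is finite over
$M\smallsetminus\Kum$.
\end{lem}

\begin{proof} Let $D$ be an irreducible curve contracted to a point $y$. We must
show $y\in\Kum$. The curve $D$ does not lie in an exceptional divisor, but it must
meet one, since $V$ is given by forms of positive degree. Say it contains the
direction $v$ at $\E$, and let $\L$ be the corresponding theta characteristic.
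Then $y\in\Pi_\L$, so the image of $D$ in $M^{(p)}$ lies on the surface
$V^*\Pi_\L$. Hence $v$ lies in the tangent cone to this surface at $\E$.

We compute the tangent cone. Since $F_{C/k}^*\E\otimes\L$ is the non-split
extension of $\O_C$ by $\omega$, we have
$$H^0(F_{C/k}^*\E\otimes\L)=H^0(\omega),\qquad
H^1(F_{C/k}^*\E\otimes\L)=H^1(\O_C).$$
As $\E$ is stable, there is a universal bundle over an \'etale neighborhood of
$\E$. The cohomology of its Frobenius pullback twisted by $\L$ is locally computed
by a $2\times2$ matrix of functions vanishing at $\E$. The determinant of this
matrix defines the divisor $V^*\Pi_\L$ away from $\E$, and therefore also at $\E$.
The derivative of the matrix in a direction $w$ is the cup product
$$\xi(w):H^0(\omega)\rightarrow H^1(\O_C).$$
In genus $2$, $H^0(\omega^2)$ is the symmetric square of $H^0(\omega)$. So Serre
duality identifies $H^1(\omega^{-1})$ with the space of symmetric bilinear forms
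on $H^0(\omega)$, compatibly with this cup product. Since $\xi$ is an isomorphism,
the tangent cone is the quadric on which the form $\xi(w)$ is degenerate.

Thus $\xi(v)$ has rank $1$. The canonical map $C\rightarrow\P^1$ is surjective, so
$\xi(v)$ is a multiple of evaluation at some point $P\in C$. This means that
$\xi(v)$ dies in $H^1(\L^{-2}(P))$, so $\L(-P)$ lifts to the extension $y$. As
$\L(-P)$ has degree $0$, we find $y\in\Kum$.
\end{proof}

It will be convenient to work with a self-map of $M$.

\begin{notn} Let $\Phi:M\dashrightarrow M$ be the composition of $V$ with the
relative Frobenius $M\rightarrow M^{(p)}$. On points with values in any field over
$k$, it is the map $\E\mapsto F^*\E$. It is given by forms of degree $p^2$, and we
write $Z\subset M$ for their common zero locus. We write $M_n\subset M$ for the
open set of $\E$ such that $F^{n*}\E$ is semistable.
\end{notn}

The next proposition is where Theorem \ref{main-generic} is used.

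\begin{prop}\label{escape} Suppose $C$ has $3$ moduli, and let $B\subset M$ be a
closed subset of dimension at most $2$. Then for all large $n$, the closure of
$\Phi^n(B\cap M_n)$ is disjoint from $Z$.
\end{prop}

\begin{proof} Here \eqref{hyp} reads $\dim T\leq2$, and we apply it to two kinds of
families.

First, since $p$ is odd, each theta characteristic $\L$ is defined over a finite
separable extension of the field $K$ of Situation \ref{sit-moduli}. So is the
universal extension of $\L$ by $\L^{-1}$, which is a family of semistable bundles
over $\P^2$. By Proposition \ref{separable}, every point of $\Pi_\L$ is strongly
semistable.

Second, the stable locus of $B$ has an \'etale cover carrying a universal bundle.
By Theorem \ref{main-generic} (i), for all large $n$ every point of $B\cap M_n$ is
strongly semistable.

Fix such an $n$, and suppose the closure of $\Phi^n(B\cap M_n)$ meets $Z$. Then the
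closure in $M^{n+1}$ of
$$\{(x,\Phi x,\dots,\Phi^nx):x\in B\cap M_n\}$$
contains a point $(x_0,\dots,x_n)$ with $x_n\in Z$. By Theorem \ref{osserman}, for
each $j<n$ there are two possibilities: either $x_j\notin Z$ and
$x_{j+1}=\Phi x_j$, or $x_j\in Z$ and $x_{j+1}\in\Pi_\L$ for a theta
characteristic $\L$. If the second never occurs, then $x_0\in B\cap M_n$, so $x_0$
is strongly semistable. If it occurs at $j$, then $x_{j+1}$ is strongly semistable.
In either case all the later $x_i$ are strongly semistable, which contradicts
$x_n\in Z$.
\end{proof}

The same argument shows that \eqref{hyp} cannot be weakened in this case.
The morphism $\tilde{V}$ is surjective, and its exceptional divisors map to
strongly semistable points. So a point of $Z$ has a preimage in $M_n$ under
$\Phi^n$ for every $n$, and Theorem \ref{main-generic} (i) fails for families of
dimension $3$.

\section{Specializing to a Finite Field}\label{s-finite}

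We now express the results of the previous section through finitely many
inequalities between degrees. Unlike the absence of periodic families, these
spread out from the generic curve.

In Situation \ref{sit-two}, let $Y$ be a smooth, proper curve over $k$, and let
$x:Y\rightarrow M$ be a morphism sending the generic point to a strongly semistable
bundle. Each $\Phi^j\circ x$ extends to a morphism $x_j:Y\rightarrow M$, and we set
$$h_j=p^{-j}\deg x_j^*\O(1).$$
Since $\Phi$ is given by forms of degree $p^2$, we have
\begin{equation}\label{exact-growth}
h_{j+1}=ph_j\quad\text{whenever }x_j(Y)\cap Z=\varnothing.
\end{equation}

\begin{prop}\label{no-periodic} For $p>2$, there is a dense open subset $U$ of the
moduli space of curves of genus $2$ over $\fF_p$ with the following property. If
$C$ has moduli in $U$ and $x$ as above is non-constant, then the sequence
$(h_j)_{j\geq0}$ is not periodic.
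\end{prop}

\begin{proof} Let $S$ be an integral scheme, \'etale and of finite type over the
moduli stack, with function field $K$. We will shrink $S$ finitely many times, and
take $U$ to be its image. The objects $M$, $\Kum$, $Z$, $M_n$ and $\Phi$ are defined
for the universal curve over $S$. We may assume that $M=\P^3_S$, and that $\Phi$ is
given by four forms of degree $p^2$ with zero locus $Z$. The results of Section
\ref{s-versch} apply to the geometric generic fiber.

Let $\Gamma_n\subset M\times_SM$ be the closure of the graph of $\Phi^n|_{M_n}$. If
$x$ is a curve in a geometric fiber of $M$, then $(x,x_n)$ maps $Y$ to $\Gamma_n$.
If a section of $\O(a,b)$ on $\Gamma_n$ does not vanish identically along this map,
we obtain
\begin{equation}\label{section}ah_0+bp^nh_n\geq0.\end{equation}
Any section on the generic fiber $\Gamma_{n,K}$ extends after shrinking $S$.

\emph{Step 1: growth away from a surface.} On the threefold $\Gamma_{n,K}$, the
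classes $H=\O(1,0)$ and $A=\O(0,1)$ are nef. Set $\delta=(p^3+2p)/3$. By Theorem
\ref{osserman}, $\Phi$ has degree $p^3\delta$, so $A^3=p^{3n}\delta^n$. Since
$p^{2n}H-A$ is effective, $A^2\cdot H\leq p^{4n}$. Now
$$\delta-p^2=\tfrac13p(p-1)(p-2)>0,$$
so we may fix $n$ with $\delta^n>6p^{2n}$. Then $A^3>3A^2\cdot(2p^nH)$. By Siu's
inequality (\cite[Thm.~2.2.15]{laz}, whose proof is valid in any characteristic),
this implies that $A-2p^nH$ is big.

Choose a non-zero section of a positive multiple of this class, and extend it over
$S$. Let $B\subset M$ be the image of its zero locus under the first projection.
Then $B$ is closed, $\dim B_K\leq2$, and \eqref{section} gives
\begin{equation}\label{growth}
h_n\geq2h_0\quad\text{whenever }x(Y)\not\subset B.
\end{equation}

\emph{Step 2: a bound on decay.} By Lemma \ref{finite-stable}, the second projection
$\Gamma_{1,K}\rightarrow M_K$ is finite over the affine variety
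$M_K\smallsetminus\Kum$. The preimage of this variety is therefore affine, and on it
$\O(-1,0)$ is generated by finitely many sections. Multiplying by a power of the
equation of $\Kum$, we obtain an integer $a>0$ and sections of $\O(-1,a)$ on
$\Gamma_{1,K}$ whose common zeroes lie over $\Kum$. After shrinking $S$, the same
holds on $\Gamma_1$. Applying \eqref{section} to $x_j$, we find
\begin{equation}\label{decay}
h_j\leq ap\,h_{j+1}\quad\text{whenever }x_{j+1}(Y)\not\subset\Kum.
\end{equation}

\emph{Step 3: growth on the surface.} By Proposition \ref{escape}, there is an $n_0$
such that for every $j\geq n_0$, the closure $B_j$ of $\Phi^j(B\cap M_j)$ does not
meet $Z$ in the generic fiber. Fix $n_1$ with
$$p^{n_1-n_0}>(ap)^{n_0}.$$
After shrinking $S$, we have $B_j\cap Z=\varnothing$ for the finitely many $j$ with
$n_0\leq j<n_1$. This completes the choice of $U$.

Suppose now that $x$ is non-constant and $(h_j)$ is periodic. Replacing $x$ by some
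$x_j$, we may assume that $h_0$ is the largest term of the sequence, and it is
positive. No $x_j(Y)$ lies in $\Kum$. Indeed, $\Kum$ is stable under $\Phi$ and
disjoint from $Z$, so \eqref{exact-growth} would hold from that point on, and
periodicity would force every term to vanish. Thus \eqref{decay} holds for all $j$.

Since $h_n\leq h_0$, \eqref{growth} shows that $x(Y)\subset B$. Then
$x_j(Y)\subset B_j$, so \eqref{exact-growth} holds for $n_0\leq j<n_1$. We conclude
that
$$h_{n_1}=p^{n_1-n_0}h_{n_0}\geq p^{n_1-n_0}(ap)^{-n_0}h_0>h_0,$$
a contradiction.
\end{proof}

It remains to translate the proposition into statements about $\pi_1(C_0)$.

\begin{proof}[Proof of Theorem \ref{main-finite}] Take $U$ as in Proposition
\ref{no-periodic}, and write $q=p^f$ and $k=\bar{\fF}_q$. Both $M$ and $\Phi$ are
defined over $\fF_q$. Let $\Fr$ be the $q$-power Frobenius endomorphism of $M$, and
let $V_q:M_f\rightarrow M$ be the map induced by pullback under $F^f_{C_0}\times1$.
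Then $\Fr$ commutes with $\Phi$, and $\Phi^f=\Fr\circ V_q$.

For (i), the fixed points of $V_q$ form a locally closed subset of $M$. If this set
is infinite, there is a non-constant $x:Y\rightarrow M$ sending the generic point
into it. We then have $\Phi^f\circ x=\Fr\circ x$. It follows that the generic point
is strongly semistable, and that $x_{j+f}=\Fr\circ x_j$ for all $j$. Hence
$h_{j+f}=h_j$, which contradicts Proposition \ref{no-periodic}.

For (ii), we may conjugate the representation $\rho$ into $\GL_2(\fF[[t]])$, and we
are free to enlarge $\fF$ and $\fF_q$. We first arrange that $\det\rho$ is a square.
Write $\det\rho=\chi_0\chi_1$, with values in $\fF^\times$ and $1+t\fF[[t]]$
respectively. Since $p$ is odd, $\chi_1$ has a square root. The prime-to-$p$
abelianization of $\pi_1(C)$ is torsion-free, so after enlarging $\fF$ the
restriction of $\chi_0$ to $\pi_1(C)$ has a square root. After enlarging $\fF_q$,
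this extends to a square root of $\chi_0$. By class field theory, every character of
$\pi_1(C_0)$ has finite image on $\pi_1(C)$. So we may twist $\rho$, and assume that
$\det\rho=1$ and $\fF=\fF_q$.

The construction of Section \ref{s-periodic}, applied over $C_0$, shows that
$\E_\rho$ is defined on $C_0\times\Spec\fF_q[[t]]$, has trivial determinant, and is
isomorphic to its pullback under $F^f_{C_0}\times1$. Its classifying map
$\Spec k[[t]]\rightarrow M$ therefore lands in the fixed locus of $V_q$. By (i) this
map is constant, and Lemma \ref{finite-image} shows that $\rho(\pi_1(C))$ is finite.

For (iii), a continuous representation $\rho:\pi_1(C_0)\rightarrow\SL_2(k)$ has
finite image. The bundle on $C$ associated to the corresponding \'etale torsor is
fixed by $V_q$, because the torsor is defined over $C_0$. Pulling back to a
connected trivializing cover, we see that maps between such bundles are maps of
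$\pi_1(C)$-representations, and that sub-bundles of degree $0$ come from
subrepresentations. So if $\rho|_{\pi_1(C)}$ is irreducible, the bundle is stable and
determines $\rho|_{\pi_1(C)}$. By (i) there are finitely many such restrictions. By
Schur's lemma, each has at most two extensions to $\pi_1(C_0)$ with trivial
determinant.
\end{proof}

We close by noting that some restriction on the rank is necessary in Theorem
\ref{main-finite} (ii). For $p\geq5$, Bogomolov and Tschinkel \cite{b-t} show that
every hyperelliptic curve over $\bar{\fF}_p$ has a finite \'etale cover dominating
any given curve. Take the latter to be one of the counterexamples recalled in the
introduction. Pulling back its representation and inducing, we find that on every
curve of genus $2$ over a finite field of characteristic $p\geq5$, the second part of
Question \ref{ques} has a positive answer in some rank.

\end{document}
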